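\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\FF{\mathbb F}
\newcommand\I{\mathcal I}
\DeclareMathOperator\diag{diag}

\title[Orthogonal bases and symmetric determinants]{Orthogonal bases and
Symmetric Determinantal Representations in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grenet, Monteil and Thomass\'e proved that in characteristic $2$, the
determinant of a symmetric matrix of constants and variables is a product
of linear polynomials modulo every ideal
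$\langle x_1^2+\ell_1^2,\dots,x_m^2+\ell_m^2\rangle$. They also proved
that over a finite field, this property characterizes such determinants
among multilinear polynomials.

We give a short and self-contained proof of both statements, over any
field of characteristic $2$. The factorization comes from a single change
of basis with constant coefficients, after which the factors are the
diagonal entries of the matrix. The converse comes from one explicit block
matrix.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note, $\FF$ is a field of characteristic $2$ and $\FF[x]$
stands for $\FF[x_1,\dots,x_m]$. We are interested in the following
notion.

\begin{definition}
A \emph{Symmetric Determinantal Representation} (SDR) of $P\in\FF[x]$ is a
symmetric matrix of determinant $P$, each entry of which is a variable or
an element of $\FF$. Polynomials having an SDR are called
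\emph{representable}.
\end{definition}

In characteristic other than $2$, every polynomial has such a
representation, as shown by Grenet, Kaltofen, Koiran and
Portier~\cite{GKKP11}; see also~\cite{HMV06,SW21} for matrices with linear
entries. The situation in characteristic $2$ was clarified by Grenet,
Monteil and Thomass\'e~\cite{GMT13}. Their main theorem says that a
representable polynomial is a product of linear polynomials modulo
$\langle x_1^2+\ell_1^2,\dots,x_m^2+\ell_m^2\rangle$, for each
$\ell\in\FF^m$ \cite[Theorem~4.2]{GMT13}. Conversely, when $\FF$ is finite,
a multilinear polynomial that factors in this way for one $\ell$ is
representable \cite[Theorem~4.10]{GMT13}. They prove the first statement
by an elimination algorithm in the quotient ring, which takes five lemmas,
three procedures, and a separate treatment of non-invertible pivots. For
the converse they construct weighted graphs, count their matchings, and
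then reduce the resulting matrix.

We know of no other proof of this theorem, although nearby questions have
been studied since. Van Geemen and Marrani~\cite{GM19}, and then Al
Ahmadieh and Vinzant~\cite{AV21}, gave equations for the principal minors
of symmetric matrices in characteristic $2$. Elsinger, Orzel and
Welters~\cite{EOW25}, and Sinha Babu and Welters~\cite{SBW26}, considered
Schur complements of symmetric pencils in place of determinants.

Our proof rests on one observation: \emph{if a symmetric matrix of
polynomials is diagonal at the point $\ell$, then modulo the ideal above
its determinant is the product of its diagonal entries.} To factor a
determinant, it is thus enough to diagonalize a matrix of constants, which
a classical theorem of Albert~\cite{Alb38} allows us to do. No elimination
takes place in the quotient ring, and there is no case distinction. To
represent a product, we place its factors on the diagonal and choose the
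other entries so that they vanish at $\ell$.

Several ingredients come from~\cite{GMT13}. The observation is a special
case of Lemma~4.5 there. The action of row and column operations on the
diagonal, and the idea of bordering a matrix by a $1$, occur in Lemmas~4.6
and~4.8 as steps of the algorithm. What we add is the reduction of the
whole theorem to an orthogonal basis of one constant matrix, together with
the direct construction for the converse. Everything we use is proved
below, Albert's theorem included.

\vspace{1em}
\textbf{Organization.}
Section~\ref{sec:background} contains the two lemmas on symmetric matrices
that we need. In Section~\ref{sec:representable} we turn a product of
linear polynomials into an SDR. Section~\ref{sec:obstructions} gives the
necessary condition, applies it to $xy+z$, and derives the
characterization in the multilinear case. Section~\ref{sec:conclusion}
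comments on the scope of the argument.

\section{Algebraic background}\label{sec:background}

\subsection{Polynomials modulo squares}

We call a polynomial \emph{linear} if its total degree is at most $1$, and
\emph{multilinear} if its degree in each variable is at most $1$. For
$\ell\in\FF^m$, let
\[\I(\ell^2)=\langle x_1^2+\ell_1^2,\dots,x_m^2+\ell_m^2\rangle .\]
Once $\ell$ is fixed, the symbol $\equiv$ denotes congruence modulo this
ideal.

Since squaring is additive, the square of any $Q\in\FF[x]$ is a polynomial
in $x_1^2,\dots,x_m^2$, so that
\begin{equation}\label{eq:square}
Q^2\equiv Q(\ell)^2 .
\end{equation}
Moreover, \emph{congruent multilinear polynomials are equal}. Indeed, in
the variables $y_i=x_i+\ell_i$ their difference is still multilinear,
whereas the ideal becomes $\langle y_1^2,\dots,y_m^2\rangle$.

\subsection{Symmetric matrices}

For a matrix $N$ over $\FF[x]$, we write $N(\ell)$ for the matrix over
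$\FF$ obtained by evaluating every entry at $\ell$.

\begin{lemma}\label{lem:diag}
Let $N$ be a symmetric matrix over $\FF[x]$. If $N(\ell)$ is diagonal,
then $\det(N)\equiv\prod_j N_{j,j}$.
\end{lemma}

\begin{proof}
In $\det(N)=\sum_\sigma\prod_j N_{j,\sigma(j)}$, the permutations $\sigma$
and $\sigma^{-1}$ contribute the same term, so all terms cancel except
those of involutions. If an involution exchanges two indices $i\neq j$,
its term is a multiple of $N_{i,j}^2$, and
$N_{i,j}^2\equiv N_{i,j}(\ell)^2=0$ by~\eqref{eq:square}. Only the
identity is left.
\end{proof}

The second lemma is Albert's theorem~\cite{Alb38}. The exchange of vectors
in its proof is the classical one.

\begin{lemma}\label{lem:albert}
Let $C$ be a symmetric matrix over $\FF$ with a nonzero diagonal entry.
Then $S^TCS$ is diagonal for some matrix $S$ over $\FF$ with $\det(S)=1$.
\end{lemma}

\begin{proof}
Write $u\cdot v=u^TCv$. Take pairwise orthogonal vectors $e_1,\dots,e_r$
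with $e_i\cdot e_i\neq0$ for all $i$, and with $r$ as large as possible.
Such vectors are independent, and $r\ge1$ by hypothesis. The whole space
is the direct sum of their span and of its orthogonal complement $V$. By
maximality, $v\cdot v=0$ for all $v\in V$.

If the form were nonzero on $V$, we could find $u,v\in V$ with
$u\cdot v=e_1\cdot e_1$, after scaling $u$. Then
$(e_1+u)\cdot(e_1+v)=0$, so $e_1+u,\,e_1+v,\,e_2,\dots,e_r$ would be a
larger family of the same kind. Hence the form vanishes on $V$, and any
basis of $V$ completes $e_1,\dots,e_r$ to an orthogonal basis. We take
this basis as the columns of $S$, scaling one of them to get $\det(S)=1$.
\end{proof}

\section{Representing products of linear polynomials}
\label{sec:representable}

The following definition lets us handle all fields at once.

\begin{definition}
A linear polynomial is \emph{admissible} if the coefficient of each
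variable is a square in $\FF$. Its constant term is arbitrary.
\end{definition}

If $\FF$ is finite, or more generally perfect, all linear polynomials are
admissible.

\begin{proposition}\label{prop:product}
Let $L_1,\dots,L_k$ be admissible and let $\ell\in\FF^m$. Then
$L_1\dotsm L_k$ is congruent modulo $\I(\ell^2)$ to a representable
multilinear polynomial.
\end{proposition}

\begin{proof}
Write $L_j=c_j+\sum_i W_{j,i}^2\,x_i$, where $W$ is a $k\times m$ matrix
over $\FF$, and let $X=\diag(x_1,\dots,x_m)$. Let $A$ be the symmetric
matrix over $\FF$ that has diagonal $c_1,\dots,c_k$ and agrees with
$WX(\ell)W^T$ off the diagonal. Then $N=A+WXW^T$ has diagonal
$L_1,\dots,L_k$, and $N(\ell)$ is diagonal. By Lemma~\ref{lem:diag},
$\det(N)\equiv L_1\dotsm L_k$.

It remains to border $N$, as is usual with Schur complements (see for
instance~\cite{SW21}). With $I$ the identity matrix of order $m$, let
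\[B=\begin{pmatrix}A&W&0\\ W^T&0&I\\ 0&I&X\end{pmatrix}.\]
Adding to the first block row $WX$ times the second and $W$ times the
third turns it into $(N\;\;0\;\;0)$. Thus
$\det(B)=\det(N)\det\left(\begin{smallmatrix}0&I\\I&X\end{smallmatrix}\right)
=\det(N)$, and $B$ is an SDR of $\det(N)$. This polynomial is multilinear
because each variable occupies a single entry of $B$.
\end{proof}

\section{Obstructions and characterization}\label{sec:obstructions}

\subsection{The necessary condition}

We now prove \cite[Theorem~4.2]{GMT13}, with a bound on the number of
factors.

\begin{theorem}\label{thm:nc}
Let $P\in\FF[x]$ have an SDR $M$ of order $n$. For every $\ell\in\FF^m$,
there are admissible linear polynomials $L_0,\dots,L_n$ such that
\[P\equiv L_0\dotsm L_n \pmod{\I(\ell^2)}.\]
\end{theorem}

\begin{proof}
Let $M'=\left(\begin{smallmatrix}1&0\\0&M\end{smallmatrix}\right)$, with
rows and columns numbered from $0$ to $n$. Apply Lemma~\ref{lem:albert} to
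$M'(\ell)$ to get a constant matrix $S$, and let $N=S^TM'S$. Then $N$ is
symmetric, $\det(N)=P$, and $N(\ell)$ is diagonal. By
Lemma~\ref{lem:diag}, $P\equiv L_0\dotsm L_n$ where
\begin{equation}\label{eq:factors}
L_j=N_{j,j}=\sum_{a,b}S_{a,j}S_{b,j}M'_{a,b}=\sum_a S_{a,j}^2\,M'_{a,a},
\end{equation}
the terms $(a,b)$ and $(b,a)$ cancelling for $a\neq b$. Each $M'_{a,a}$ is
a constant or a variable, and a sum of squares is a square, so $L_j$ is
admissible.
\end{proof}

\subsection{Two examples}

Let $M=\left(\begin{smallmatrix}x&1\\1&y\end{smallmatrix}\right)$ and
$\ell=(0,0)$. No change of basis diagonalizes $M(\ell)$, which explains
the border. For $M'(\ell)$, the vectors $(1,1,0)$, $(1,0,1)$ and $(1,1,1)$
form an orthogonal basis of determinant $1$, and~\eqref{eq:factors} gives
\[xy+1\equiv(1+x)(1+y)(1+x+y)\pmod{\langle x^2,y^2\rangle}.\]

The second example was obtained in \cite[Section~4.2]{GMT13} over $\FF_2$,
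by listing the products of linear polynomials. It can be checked by hand,
using the idea of Lemmas~5.2 and~5.3 of that paper.

\begin{corollary}
The polynomial $xy+z$ is not representable over any field of
characteristic $2$.
\end{corollary}

\begin{proof}
Otherwise $xy+z\equiv L_0\dotsm L_n$ modulo $\langle x^2,y^2,z^2\rangle$,
and both sides have the same terms of degree at most $1$. So one factor,
say $L_0$, has no constant term, and $z=cL_0$ where $c$ is the product of
the constant terms of the others. Then $zL_0=z^2/c\equiv0$, whence
$xyz\equiv z(xy+z)\equiv0$, which is false.
\end{proof}

\subsection{The multilinear case}

\begin{theorem}\label{thm:multilin}
For a multilinear polynomial $P\in\FF[x]$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $P$ has an SDR;
\item[$(ii)$] for all $\ell\in\FF^m$, $P$ is a product of admissible
linear polynomials modulo $\I(\ell^2)$;
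\item[$(iii)$] for some $\ell\in\FF^m$, $P$ is a product of admissible
linear polynomials modulo $\I(\ell^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:nc} shows that $(i)$ implies $(ii)$, which contains
$(iii)$. Under $(iii)$, Proposition~\ref{prop:product} gives a
representable multilinear polynomial congruent to $P$. Since $P$ is
multilinear too, they are equal.
\end{proof}

For a finite field the word ``admissible'' can be erased, and we recover
\cite[Theorem~4.10]{GMT13}. The paragraph following that theorem sketches
a version for infinite fields, with factors whose coefficients are
squares. Theorem~\ref{thm:multilin} is the precise form of it. The
constant terms have to be left free, since a constant that is not a square
is representable.

\section{Concluding remarks}\label{sec:conclusion}

The proof of Theorem~\ref{thm:nc} uses no assumption on the entries of $M$
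until its last sentence. It therefore yields a product of linear
polynomials for every symmetric matrix over $\FF[x]$ whose diagonal
entries are congruent to linear polynomials. This includes symmetric
pencils and, by~\eqref{eq:square}, the generalized SDRs of~\cite{GMT13}.

In the other direction, the matrix $B$ shows that a multilinear polynomial
with $k$ admissible factors modulo $\I(\ell^2)$ has an SDR of order $k+2m$
in which each variable appears once. Multilinearity is needed to pass from
a congruence to an equality, and our argument does not address the
question, raised in~\cite{GMT13}, of characterizing all representable
polynomials.

\end{document}
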